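\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\par\noindent{\it Proof of Claim~\theclaim.}}{\hfill$\diamond$\par\medskip}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\dcut}{$d$-\textsc{Cut}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\title{Finding $d$-Cuts in $P_7$-Free and $2P_4$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed integer $d$, the \dcut{} problem asks whether the vertices of a connected graph can be coloured red and blue, using both colours, so that every vertex has at most $d$ neighbours of the other colour. For $d\geq 2$, its complexity on $H$-free graphs was known except when $H$, without its isolated vertices, is $2P_4$, $P_6$ or $P_7$. We settle all three cases. The problem is polynomial-time solvable for $2P_4$-free graphs and for $P_6$-free graphs. For $P_7$-free graphs the answer depends on $d$: the problem is polynomial-time solvable if $d\leq 7$ and \NP-complete if $d\geq 8$. This completes the complexity classification of \dcut{} on $H$-free graphs for every graph $H$ and every $d\geq 2$.
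\end{abstract}

\section{Introduction}

Edge cuts that meet each vertex only a few times have been studied since the work of Graham~\cite{Gr70}. A \emph{$d$-cut} of a graph $G=(V,E)$ is a partition $(R,B)$ of $V$ into two non-empty sets, of \emph{red} and \emph{blue} vertices, such that every vertex has at most $d$ neighbours of the other colour. Each fixed $d\geq 1$ gives a decision problem.

\begin{center}
\fbox{\parbox{0.95\textwidth}{\dcut\\[2pt]
\begin{tabular}{rl}
\textit{Instance:} & a connected graph $G$.\\
\textit{Question:} & does $G$ have a $d$-cut?
\end{tabular}}}
\end{center}

The case $d=1$ is \textsc{Matching Cut}, which Chv\'atal~\cite{Ch84} proved to be \NP-complete. Gomes and Sau~\cite{GS21} introduced the general problem and showed that it is \NP-complete for every $d$. It is therefore natural to restrict the input. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $P_t$ for the path on $t$ vertices, $F+H$ for a disjoint union, and $sH$ for the disjoint union of $s$ copies of $H$.

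Lucke, Momeni, Paulusma and Smith~\cite{LMPS24} began the classification of \dcut{} on $H$-free graphs for $d\geq 2$. They gave polynomial-time algorithms for $P_5$-free graphs and for $(P_3+P_4)$-free graphs, and showed that polynomial-time solvability passes from $H$ to $H+P_1$. They also proved \NP-completeness for $3P_2$-free graphs and, when $d\geq 3$, for claw-free graphs. Ahn, Eagling-Vose, Lucke, Paulusma and Smith~\cite{AELPS25} extended the last result to $d=2$. Feghali, Lucke, Paulusma and Ries~\cite{FLPR25} proved \NP-completeness for graphs of arbitrarily large girth. The case $d=1$ behaves differently, as \textsc{Matching Cut} is polynomial-time solvable for claw-free graphs~\cite{Bo09} and for $(sP_3+P_6)$-free graphs~\cite{LPR23}.

For every $d\geq 2$, these results leave exactly three open cases up to isolated vertices~\cite{AELPS25,LMPS24}:
\begin{itemize}
\item $H=2P_4$;
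\item $H=P_6$;
\item $H=P_7$.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{lccl}
\toprule
$H$ & $2\leq d\leq 7$ & $d\geq 8$ & source\\
\midrule
$P_5$, $P_3+P_4$ & P & P & \cite{LMPS24}\\
$2P_4$, $P_6$ & \textbf{P} & \textbf{P} & Theorem~\ref{t-poly}\\
$P_7$ & \textbf{P} & \textbf{NP-c} & Theorems~\ref{t-poly} and~\ref{t-hard}\\
$3P_2$, the claw, any cycle & NP-c & NP-c & \cite{AELPS25,FLPR25,LMPS24}\\
\bottomrule
\end{tabular}
\caption{\dcut{} on $H$-free graphs. The bold entries are new.}\label{tab}
\end{table}

\subsection*{Our Results}

We resolve the three cases for every $d\geq 2$ (see Table~\ref{tab}). The following theorems are proved in Sections~\ref{s-poly} and~\ref{s-hard}.

\begin{theorem}\label{t-poly}
Let $d\geq 2$. Then \dcut{} is polynomial-time solvable for $2P_4$-free graphs and for $P_6$-free graphs. If $d\leq 7$, it is also polynomial-time solvable for $P_7$-free graphs.
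\end{theorem}

\begin{theorem}\label{t-hard}
For every $d\geq 8$, \dcut{} is \NP-complete for $P_7$-free graphs.
\end{theorem}

Our algorithm adapts the method that Klimo\v{s}ov\'a, Mal\'ik, Masa\v{r}\'ik, Novotn\'a, Paulusma and Sl\'ivov\'a~\cite{KMMNPS20} used for \textsc{List $3$-Colouring} on $(P_2+P_5)$-free and $(P_3+P_4)$-free graphs. They colour a fixed induced path, show that the layers far from it consist of very simple components, and reduce what remains to $2$-\textsc{Satisfiability} by branching and propagation. For \dcut{} we replace the path by a set of bounded size that is fitted to an unknown solution. In a $P_7$-free graph, the relevant components beyond the first layer then attach to complete bipartite graphs. These overlap so heavily that, for $d\leq 7$, propagation leaves only constraints on two variables. From $d=8$ on there is room for clauses with three literals.

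We use two further ideas from earlier work. Branching on the neighbourhood of a bounded set is a basic tool in~\cite{LMPS24}, and so is the use of two large cliques in a hardness reduction. Claim~\ref{c-spider} adapts an argument of Furuya~\cite{Fu18} on graphs of large domination number.

In Section~\ref{s-cor} we deduce the full classification.

\begin{corollary}\label{cor}
Let $d\geq 2$ and let $H$ be a graph. Then \dcut{} is polynomial-time solvable for $H$-free graphs if, for some $s\geq 0$,
\begin{itemize}
\item $H$ is an induced subgraph of $sP_1+2P_4$ or of $sP_1+P_6$, or
\item $d\leq 7$ and $H$ is an induced subgraph of $sP_1+P_7$.
\end{itemize}
In all other cases it is \NP-complete.
\end{corollary}

\subsection*{Preliminaries}

Graphs are finite and simple, and $n$ is the number of vertices of the input graph. For a vertex set $S$, the set $N[S]$ consists of $S$ and all neighbours of its vertices, and $N(S)=N[S]\setminus S$. The set $S$ \emph{dominates} $T$ if $T\subseteq N[S]$. If $S$ and $T$ are disjoint and $S$ is minimal with this property, then each vertex of $S$ has a \emph{private neighbour} in $T$, that is, one with no other neighbour in $S$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A vertex outside a connected set $C$ is \emph{mixed} on $C$ if it has both a neighbour and a non-neighbour in $C$. It is then adjacent to exactly one end of some edge in $C$. We identify components with their vertex sets. A quantity is \emph{bounded} if it is at most a constant that depends only on $d$.

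A vertex with a neighbour of the other colour is a \emph{boundary vertex}. A $d$-cut $(R,B)$ is a \emph{$d$-bond} if $G[R]$ and $G[B]$ are connected. A connected graph with a $d$-cut has a $d$-bond. Indeed, if one colour class is disconnected, then recolouring one of its components gives a $d$-cut with fewer edges between the classes.

A $d$-cut is determined on $N[x]$ by the colour of $x$ and a set of at most $d$ neighbours of $x$. Hence, for a set $X$ of constant size, we can list in polynomial time all colourings of $N[X]$ in which each vertex of $X$ has at most $d$ neighbours of the other colour. We call this \emph{branching on $X$}.

\section{The Proof of Theorem~\ref{t-poly}}\label{s-poly}

Besides Ramsey's theorem, we need two classical results.

\begin{theorem}[\cite{Se74}]\label{t-cograph}
A connected $P_4$-free graph on at least two vertices has a disconnected complement. In particular, every connected $P_4$-free graph is dominated by at most two of its vertices.
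\end{theorem}

\begin{theorem}[\cite{APT79}]\label{t-2sat}
$2$-\textsc{Satisfiability} can be solved in linear time.
\end{theorem}

\noindent
\emph{Outline of the proof.} In Phases~1 and~2 we fix a $d$-bond and show that there is a bounded set $X$ for which the components of $G-N[X]$ have one of three special forms. In Phase~3 the algorithm tries all bounded sets $X$ and branches on them. Two of the three forms can then be handled directly. The third is needed only for $P_7$-free graphs, and leads to a problem on overlapping complete bipartite graphs. In Phase~4 we reduce that problem to $2$-\textsc{Satisfiability} when $d\leq 7$.

\medskip\noindent
\textbf{Theorem~\ref{t-poly} (restated).} \emph{Let $d\geq 2$. Then \dcut{} is polynomial-time solvable for $2P_4$-free graphs and for $P_6$-free graphs. If $d\leq 7$, it is also polynomial-time solvable for $P_7$-free graphs.}

\begin{proof}
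Let $G=(V,E)$ be connected. Until the end of Phase~2 we assume that $G$ has a $d$-bond $(R,B)$, and all colours refer to it.

\medskip\noindent
\textbf{Definition (Pieces).} Let $X\subseteq V$ contain vertices of both colours, and let $Z=V\setminus N[X]$. The \emph{pieces} of $X$ are the components of $G[Z]$. The \emph{attachments} of a piece $C$ are the vertices of $N(C)$. They lie in $N(X)$. A piece is \emph{active} if it contains a boundary vertex. An active piece is \emph{simple} if it is complete to its attachments, and its red attachments are complete to its blue attachments.

\begin{claim}\label{c-active}
An active piece has attachments of both colours. If a piece $C$ is not active, then $N[C]$ is monochromatic.
\end{claim}
\begin{cproof}
The second statement holds because $C$ is connected. If $C$ is active, then $N[C]$ meets $R$. As $G[R]$ is connected and contains a vertex of $X$, it follows that $N(C)$ meets $R$. The same holds for $B$.
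\end{cproof}

\noindent
\textbf{Definition (Types).} A set $X$ containing vertices of both colours is of
\begin{itemize}
\item \emph{Type~1} if it dominates all red boundary vertices or all blue boundary vertices;
\item \emph{Type~2} if $G[N[Z]]$ is $P_4$-free;
\item \emph{Type~3} if all its active pieces are simple.
\end{itemize}
Any bounded set that dominates the boundary vertices of one colour yields a bounded set of Type~1, as we may add a vertex of each colour.

\subsection*{Phase 1. Choosing $X$ in a $2P_4$-free graph}

In this phase $G$ is $2P_4$-free.

\begin{claim}\label{c-hub}
Let $W\in\{R,B\}$, and let $F\subseteq W$ be such that $G[W\setminus F]$ is $P_4$-free. Then $W$ is dominated by at most $2+(8d+3)|F|$ vertices, or $G-(F\cup N(v))$ is $P_4$-free for some $v\in F$.
\end{claim}
\begin{cproof}
By Theorem~\ref{t-cograph} we may assume that $F\neq\emptyset$. Then every component of $G[W\setminus F]$ has a neighbour in $F$. Suppose that each vertex of $F$ is mixed on at most $4d+1$ components. A component on which no vertex of $F$ is mixed is dominated by $F$, and each other component is dominated by at most two vertices. This gives the first outcome.

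Now let $v\in F$ be mixed on at least $4d+2$ components, and suppose that $G-(F\cup N(v))$ has an induced $P_4$, say $Q$. A vertex of $Q$ in $W$ lies in one component and is anticomplete to the others. A vertex of $Q$ outside $W$ has neighbours in at most $d$ components. Hence $v$ is mixed on two components $D,D'$ that are disjoint from and anticomplete to $Q$. Choose an edge $xx'$ in $D$ with only $x$ adjacent to $v$, and a neighbour $x''\in D'$ of $v$. Then $x'xvx''$ and $Q$ form an induced $2P_4$, a contradiction.
\end{cproof}

\begin{claim}\label{c-2p4}
There is a bounded set of Type~1 or Type~2.
\end{claim}
\begin{cproof}
Assume that there is no bounded set of Type~1. By Theorem~\ref{t-cograph}, $G[R]$ contains an induced $P_4$. Let $F$ be the set of blue neighbours of this path. Then $|F|\leq 4d$ and $G[B\setminus F]$ is $P_4$-free. By Claim~\ref{c-hub}, $G-(F\cup N(v))$ is $P_4$-free for some $v\in F$. Let $F'=N(v)\cap R$. Then $|F'|\leq d$ and $G[R\setminus F']$ is $P_4$-free. By Claim~\ref{c-hub} again, $G-(F'\cup N(u))$ is $P_4$-free for some $u\in F'$.

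Let $X_0=F\cup F'\cup(N(u)\cap B)$ and $G'=G-X_0$. The graphs $G_v=G'-N(v)$ and $G_u=G'-N(u)$ are $P_4$-free. Every red vertex of $G'$ lies in $G_v$, and every blue vertex of $G'$ lies in $G_u$.

If $G'$ is $P_4$-free, then $X_0$ is of Type~2. Otherwise, let $Q$ be an induced $P_4$ in $G'$. Let $Y$ consist of the vertices of $Q$ and, for each of them, its neighbours of the other colour. For every component of $G_u$ or $G_v$ that meets $Y$, add to $X_0$ at most two vertices that dominate it. The resulting set $X$ is bounded. The set $Z=V\setminus N[X]$ lies in both $G_u$ and $G_v$, and $N[Z]$ lies in $G'$.

Suppose that there are $z\in Z$, $w\in N[z]$ and $q\in V(Q)\cap N[w]$. If $w$ is red, then $z$ and $w$ lie in the same component of $G_v$. This component meets $Y$: it contains $q$ if $q$ is red, and $w\in Y$ if $q$ is blue. So $z\in N[X]$, a contradiction. If $w$ is blue, we argue in the same way with $G_u$. Hence $N[Z]$ is disjoint from and anticomplete to $Q$. As $G$ is $2P_4$-free, $X$ is of Type~2.
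\end{cproof}

\subsection*{Phase 2. Choosing $X$ in a $P_7$-free graph}

In this phase $G$ is $P_7$-free, and we assume that there is no bounded set of Type~1. More precisely, each claim holds unless there is a set of Type~1 of the bounded size that arises in its proof. Let $T$ be the set of red boundary vertices, and let $m=d+1$.

\medskip\noindent
\textbf{Definition (Spiders).} A \emph{spider} is an induced subgraph that consists of $m$ disjoint paths, called \emph{legs}, and at most one further vertex, called the \emph{hub}. Each leg has two or three vertices and runs from its \emph{foot} to its \emph{tip}. If there is a hub, it is adjacent to all feet. If there is none, the feet form a clique. There are no other edges.

\begin{claim}\label{c-spider}
The graph $G[R]$ contains a spider whose tips lie in $T$.
\end{claim}
\begin{cproof}
Suppose not. Fix a red vertex, and let the \emph{layer} $N_j$ consist of the vertices at distance $j$ from it in $G[R]$. Then $R=N_0\cup\dots\cup N_5$. Choose $\rho$ so that every graph on $\rho$ vertices has a clique of size $m$ or an independent set of size $m^2$. We show that, for $j\geq 1$, the set $T\cap N_j$ is dominated by at most $\rho+\rho^2$ vertices. This contradicts our assumption.

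Let $I$ be a maximal independent subset of $T\cap N_j$, and let $U\subseteq N_{j-1}$ be a minimal set dominating $I$. Each $u\in U$ has a private neighbour $p(u)\in I$. Suppose that $|U|\geq\rho$. A clique of size $m$ in $U$ would give a spider with legs $u\,p(u)$. So $U$ has an independent subset $U_1$ of size $m^2$, and in particular $j\geq 2$. Let $U_2\subseteq N_{j-2}$ be a minimal set dominating $U_1$. A vertex of $U_2$ with $m$ neighbours in $U_1$ would be the hub of a spider, so $|U_2|\geq m$. Each $x\in U_2$ has a private neighbour $q(x)\in U_1$, and thus starts the path $x\,q(x)\,p(q(x))$. Two non-adjacent vertices of $U_2$ could be joined through the layers before $N_{j-2}$, giving an induced path on at least seven vertices. So $U_2$ is a clique, and these paths give a spider. We conclude that $|U|<\rho$.

The set $T'=(T\cap N_j)\setminus N(U)$ is disjoint from $I$ and dominated by $I$. Let $J\subseteq I$ be a minimal set dominating $T'$. If $|J|\geq\rho^2$, then some $u\in U$ has $\rho$ neighbours in $J$. Their private neighbours in $T'$ include a clique or an independent set of size $m$. The former gives a spider with tips in $J$, and the latter gives a spider with hub $u$ and tips in $T'$. So $|J|<\rho^2$, and $U\cup J$ is the required set.
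\end{cproof}

\begin{claim}\label{c-sparse}
There is a bounded set $X_R$, containing both colours, such that the following holds for every $X\supseteq X_R$. Each active piece of $X$ has at most $d$ red vertices, and each vertex of $G$ has at most $5d^2$ red neighbours in the union of the active pieces of $X$.
\end{claim}
\begin{cproof}
Let $S$ be the spider of Claim~\ref{c-spider}. Let $F\neq\emptyset$ be its set of blue neighbours, and let $X_1=V(S)\cup F$. Each $f\in F$ is anticomplete to some leg. By taking a shortest path through $S$ from $f$ to the tip of that leg, we find an induced path $fs_1s_2s_3$ with $s_1,s_2,s_3\in V(S)$.

Let $C$ be an active piece of $X_1$. By Claim~\ref{c-active}, it has a blue attachment $b$. As $b\notin F$, the vertex $b$ is anticomplete to $S$ and has a neighbour $f\in F$. If $b$ were mixed on $C$, there would be an induced path $z'zbfs_1s_2s_3$ with $z,z'\in C$. So $b$ is complete to $C$, and $C$ has at most $d$ red vertices. For $z\in C$ we write $b(z)=b$.

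Choose a set $F^*$ with $F\subseteq F^*\subseteq B$ and $|F^*|\leq 6|F|$ that induces a connected graph. Let $X_2$ consist of $X_1$, $F^*$ and the red neighbours of $F^*$. Let $Y$ be the set of red vertices outside $N[X_2]$ that lie in active pieces of $X_1$. Then $T\subseteq N[X_2]\cup Y$, and the components of $G[Y]$ have at most $d$ vertices. Let $w$ be a vertex of $G$ with the most neighbours in $Y$, and let $X_R=X_2\cup\{w\}$. For $X\supseteq X_R$, every active piece of $X$ lies in an active piece of $X_1$, and its red vertices lie in $Y\setminus N(w)$. So it remains to show that no vertex has more than $5d^2$ neighbours in $Y\setminus N(w)$.

Suppose that $w'$ does. By the choice of $w$, it too has more than $5d^2$ neighbours in $Y\setminus N(w')$. Hence $w$ and $w'$ are red and lie outside $Y\cup X_2$. In particular, they have no neighbour in $F^*$. The set $Y_0=Y\setminus(N(w)\cup N(w'))$ also has more than $5d^2$ vertices, as otherwise $X_2\cup\{w,w'\}\cup Y_0$ is a bounded set dominating $T$. We now choose distinct, pairwise non-adjacent vertices
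\[
z_0\in Y_0,\qquad z_1\in (Y\cap N(w))\setminus N(w'),\qquad z_2,z_3\in (Y\cap N(w'))\setminus N(w),
\]
so that no $z_i$ shares a blue neighbour with $w$, with $w'$ or with another $z_j$. This can be done greedily, since each of $w$, $w'$ and the earlier choices rules out at most $d^2$ vertices.

For $i\in\{0,1\}$, let $Q_i$ be a shortest path from $z_2$ to $z_i$ with interior in $F^*\cup\{b(z_2),b(z_i)\}$. It has at least four vertices, and its interior is anticomplete to $w$, $w'$ and the other two chosen vertices. If $ww'\in E$, then $z_1ww'Q_0$ is an induced path. Otherwise $z_3w'Q_1w$ is an induced path. Both have at least seven vertices, a contradiction.
\end{cproof}

\begin{claim}\label{c-p7}
There is a bounded set of Type~3. If $G$ is $P_6$-free, there is a bounded set with no active pieces, and hence one of Type~1.
\end{claim}
\begin{cproof}
Let $X=X_R\cup X_B$, where $X_B$ is given by Claim~\ref{c-sparse} with the colours exchanged. Each active piece has at most $2d$ vertices, and each vertex is an attachment of at most $10d^2$ active pieces. Adding a piece to $X$ removes that piece and leaves the others unchanged. It therefore suffices to show that a sufficiently large family of active pieces forces an induced $P_6$, and forces an induced $P_7$ if none of its members is simple.

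For each piece $C$ in the family, choose a red attachment $k(C)$ and a blue attachment $b(C)$. If $C$ is not simple, choose them so that one of the following holds:
\begin{enumerate}
\item[(a)] $k(C)$ is mixed on $C$;
\item[(b)] $b(C)$ is mixed on $C$;
\item[(c)] both are complete to $C$, but they are not adjacent.
\end{enumerate}
Discard $C$ if $k(C)$ or $b(C)$ has a neighbour of the other colour in $X$. This loses at most $10d^3|X|$ pieces. Now $k(C)$ has a red neighbour $u\in X$ and $b(C)$ has a blue neighbour $v\in X$. By the pigeonhole principle we may assume that $u$ and $v$ are the same for all pieces. We may also assume that non-simple pieces all satisfy the same one of (a)--(c).

Draw an arc from $C$ to $C'\neq C$ if $k(C)$ or $b(C)$ has a neighbour in $C'$, or if $k(C)$ is adjacent to $b(C')$. Out-degrees are at most $10d^2(d+2)$, so a constant fraction of the pieces span no arc. By Ramsey's theorem, these include pieces $C_1,C_2,C_3$ whose chosen attachments $k_1,k_2,k_3$ form a clique or an independent set, and likewise for $b_1,b_2,b_3$.

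Let $z_i,z_i'\in C_i$ be neighbours of $k_i$ and $b_i$, respectively. Let $Q$ be a shortest path from $k_2$ to $b_2$ with interior in $C_2$. Define
\[
Q_R=\begin{cases}z_1k_1&\text{if the $k_i$ form a clique,}\\ k_1u&\text{otherwise,}\end{cases}
\qquad
Q_B=\begin{cases}b_3z_3'&\text{if the $b_i$ form a clique,}\\ vb_3&\text{otherwise.}\end{cases}
\]
Then $Q_RQQ_B$ is an induced path, unless both triples are independent and $uv\in E$. In the exceptional case $z_1k_1uvb_2z_2'$ is an induced path. Either way $G$ contains an induced $P_6$.

Now suppose that the pieces are not simple. In case~(a), choose $z_i$ and a further vertex $y_i\in C_i$ so that $y_iz_ik_i$ is an induced path. If the $k_i$ are independent, then $y_1z_1k_1uk_2z_2y_2$ is an induced path. Otherwise $y_1z_1k_1QQ_B$ is one. Case~(b) is symmetric. In case~(c), the path $Q$ has three vertices. If both triples are independent, then $b_1z_1k_1uk_2z_2b_2$ is an induced path. Otherwise $Q_RQQ_B$ is one. Each of these paths has at least seven vertices.
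\end{cproof}

\subsection*{Phase 3. Branching}

Let $c=c(d)$ bound the sizes of all sets obtained in Phases~1 and~2. The algorithm first checks by brute force whether $G$ has a $d$-cut with a class of at most $d$ vertices. We assume from now on that it has none.

\medskip\noindent
\textbf{Branching} ($n^{O(cd)}$ branches)\\
We consider every set $X$ of at most $c$ vertices, branch on $X$, and keep the colourings of $N[X]$ that use both colours on $X$.

\medskip
In each branch we run the three procedures below, the third only if $d\leq 7$. A procedure is abandoned if a structural property that it needs fails. We answer yes if and only if some procedure produces a colouring of $G$ that is a $d$-cut. So a yes-answer is always correct.

Conversely, suppose that $G$ has a $d$-cut, and hence a $d$-bond $(R,B)$. By Phases~1 and~2, there is a set $X$ of at most $c$ vertices that is of Type~1 or~2 if $G$ is $2P_4$-free, of Type~1 if $G$ is $P_6$-free, and of Type~1 or~3 if $G$ is $P_7$-free. Consider the branch in which $N[X]$ is coloured as in $(R,B)$. By Claim~\ref{c-active}, the colouring of $N[X]$ identifies the active pieces and determines the colours of all other pieces, so we colour the latter. We show that the procedure for the type of $X$ succeeds.

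\medskip\noindent
\textbf{Procedure for Type~1.} We try colouring all active pieces red, and then all of them blue. If $X$ dominates the red boundary vertices, then an active piece contains no red boundary vertex. It is therefore monochromatic, and hence blue. The other case is symmetric, so one attempt recovers $(R,B)$.

\medskip\noindent
\textbf{Procedure for Type~2.} Let $D$ be a component of $G[N[Z]]$. By Theorem~\ref{t-cograph}, it is dominated by at most two of its vertices, and we branch on them within $D$. All neighbours of $D$ lie in $N[X]$ and so are coloured. We keep one colouring of $D$ that agrees with the colours already given and leaves every vertex of $D$ with at most $d$ neighbours of the other colour in $G$. The restriction of $(R,B)$ shows that there is one. No closed neighbourhood contains vertices of $Z$ from two different components $D$. So the choices are independent, and together they give a $d$-cut.

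\medskip\noindent
\textbf{Procedure for Type~3.} Let $C$ be an active piece. As $C$ is simple, a red attachment is adjacent to all blue vertices of $N[C]$, and a blue attachment is adjacent to all red ones. Hence $|N[C]|\leq 2d$. Suppose that $|N(C)|\leq d$, and let $S\subseteq C$ have size $\min\{|C|,d\}$. Then $S$ and $N[C]\setminus S$ both have at most $d$ vertices. So $(S,V\setminus S)$ is a $d$-cut of the kind that we excluded. Thus $|N(C)|\geq d+1$, and we arrive at the following problem.

\medskip\noindent
\textbf{Definition (Token systems).} A \emph{token system} consists of
\begin{itemize}
\item a bipartite graph $\Gamma$ with classes $V^+$ and $V^-$;
\item an integer \emph{capacity} $\cp(x)\leq d-\deg_\Gamma(x)$ for each vertex $x$;
\item a family of \emph{tokens}, with repetitions allowed. A token $t$ is a set of at least $d+1$ vertices whose \emph{sides} $t^+=t\cap V^+$ and $t^-=t\cap V^-$ are non-empty and complete to each other.
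\end{itemize}
A \emph{selection} for a family of tokens picks one side of each. A token \emph{loads} the vertices of its picked side, and the \emph{load} of a vertex is the number of tokens that load it. A selection is \emph{feasible} if no load exceeds the capacity of its vertex.

\medskip
Let $V^+$ and $V^-$ be the sets of red and blue attachments of active pieces, and let $\Gamma$ contain the edges of $G$ between them. Let $\cp(x)$ be $d$ minus the number of coloured neighbours of $x$ that have the other colour. Each vertex $z$ of an active piece $C$ contributes one token $N(C)$. Colouring $z$ blue corresponds to picking its red side, and vice versa.

The $d$-bond $(R,B)$ gives a feasible selection. Conversely, a feasible selection gives a $d$-cut. The attachments are within their capacities, and the other coloured vertices have no uncoloured neighbours. Finally, if $z\in C$ has some colour, then its neighbours of the other colour are all adjacent to an attachment of $C$ with the colour of $z$. So there are at most $d$ of them.

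\subsection*{Phase 4. Reducing a token system to $2$-Satisfiability}

Let $d\leq 7$. We show how to find a feasible selection, if there is one, in polynomial time. We write $\Gamma(x)$ for the neighbourhood of $x$ in $\Gamma$. To \emph{flip} a token is to pick its other side. To \emph{fix} a token to a side is to delete the token and lower the capacities on that side by~$1$. The graph $\Gamma$ never changes.

For a token $y$, let $\cN(y)$ be the family of tokens that meet $y$, including $y$ itself. A vertex is \emph{outer} for $y$ if it lies in a token that is not in $\cN(y)$. We apply two rules exhaustively, giving priority to the first.

\begin{description}
\item[Rule 1 (overload).] If some capacity is negative, or some edge lies in more than $2d$ tokens, then report that there is no feasible selection.
\item[Rule 2 (local dominance).] Let $S$ be a side of a token $y$. Suppose that for every feasible selection $\varphi$ for $\cN(y)$, some feasible selection for $\cN(y)$ picks $S$ for $y$ and gives each outer vertex at most its load under $\varphi$. Then fix $y$ to $S$.
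\end{description}

Rule~1 is safe because a token containing an edge loads one of its ends. When Rule~1 does not apply, all degrees are at most $d$ and each vertex lies in a bounded number of tokens. So $\cN(y)$ is bounded, and Rule~2 can be tested by brute force. Rule~2 is safe because we can make the stated replacement inside any feasible selection for the whole system. Each application deletes a token, so the process takes polynomial time.

Assume that neither rule applies. Then the following holds, as otherwise Rule~2 would apply to the other side of $y$.
\begin{description}
\item[(P)] For each side $S$ of each token $y$, some feasible selection for $\cN(y)$ picks $S$ for $y$.
\end{description}
In particular, each vertex of a token has capacity at least~$1$ and degree at most $d-1$. Hence each side has at least two vertices. We call a vertex of a token \emph{tight} if its capacity is~$1$, and \emph{slack} otherwise. A slack vertex has degree at most $d-2\leq 5$.

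\begin{claim}\label{c-thin}
Each side of each token has at least three vertices.
\end{claim}
\begin{cproof}
Suppose that, say, $y^+=\{a_1,a_2\}$. Then $|y^-|=d-1$, and $a_1,a_2$ are tight with $\Gamma(a_1)=\Gamma(a_2)=y^-$. So $t^-\subseteq y^-$ for every token $t$ that meets $y^+$. Rule~2 does not apply to $y^+$, and no vertex of $y$ is outer. Hence there is a feasible selection $\varphi$ for $\cN(y)$ such that
\begin{description}
\item[$(\dagger)$] no feasible selection for $\cN(y)$ picks $y^+$ for $y$ and gives each vertex outside $y$ at most its load under $\varphi$.
\end{description}
In particular, $\varphi$ picks $y^-$ for $y$. Obtain $\psi$ from $\varphi$ by flipping $y$ and the at most two tokens that load $a_1$ or $a_2$. Now $a_1$ and $a_2$ have load~$1$, and no load outside $y$ has risen. By $(\dagger)$, $\psi$ overloads some $z\in y^-$. So we flipped two tokens $s_1,s_2$ besides $y$, with $s_i^+\cap y^+=\{a_i\}$ and $z\in s_1^-\cap s_2^-$.

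By (P), some feasible selection $\chi$ for $\cN(y)$ picks $y^+$ for $y$. It must pick $s_1^-$ and $s_2^-$, so all vertices of $s_1^-\cap s_2^-$ are slack. Some token $s_3$ loads $z$ under $\psi$ but not under $\chi$. Then $s_3$ is none of $y,s_1,s_2$, so $\varphi$ picks $s_3^-$. As $\chi$ picks $s_3^+$, we have $s_3^+\cap y^+=\emptyset$. Let $U=\Gamma(z)$ and $C=U\setminus y^+$. Since $z$ is slack, $|C|\leq 3$. Moreover,
\[
s_1^+\subseteq C\cup\{a_1\},\qquad s_2^+\subseteq C\cup\{a_2\},\qquad s_3^+\subseteq C,\qquad |s_3^-|\geq d-2.
\]
If $s_3^+\subseteq s_1^+\cup s_2^+$ and $s_1^-\cap s_2^-\subseteq s_3^-$, then flipping $y,s_1,s_2,s_3$ in $\varphi$ raises no load, contrary to $(\dagger)$. So one of these inclusions fails. We deduce the following.
\begin{description}
\item[$(\ast)$] There is a set $W\subseteq y^-$ with $|W|\geq d-2$ such that $\Gamma(w)=U$ for all $w\in W$. Moreover, at most one vertex of $U$ has a neighbour outside $y^-$.
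\end{description}

First suppose that there is a vertex $e\in s_3^+\setminus(s_1^+\cup s_2^+)$. A common vertex of $s_1^+$ and $s_2^+$ is loaded twice by $\varphi$ and so is slack. If there is one, then $|s_i^-|\leq d-2$ and thus $|s_i^+|\geq 3$ for $i=1,2$. Hence $C=\{c_1,c_2,e\}$ and $s_i^+=\{a_i,c_1,c_2\}$, where $c_1$ and $c_2$ are both slack. If there is none, then $C=\{c_1,c_2,e\}$ and $s_i^+=\{a_i,c_i\}$. In both cases the degree bounds give
\[
\Gamma(c_1)=\Gamma(c_2)=s_1^-=s_2^-\subseteq y^-.
\]
As $s_3^+$ contains $c_1$ or $c_2$, we have $s_3^-\subseteq s_1^-\cap s_2^-$. So the vertices of $s_3^-$ are slack and adjacent to all five vertices of $U$. Thus $(\ast)$ holds with $W=s_3^-$.

Now suppose that $s_3^+\subseteq s_1^+\cup s_2^+$ and there is a vertex $b\in(s_1^-\cap s_2^-)\setminus s_3^-$. Each vertex of $s_3^+$ is complete to $s_3^-\cup\{b\}$. So this set has exactly $d-1$ vertices and is the neighbourhood of each vertex of $s_3^+$. It follows that $s_3^+=C$ consists of three tight vertices. Hence $s_1^+$ and $s_2^+$ are disjoint and partition $U$, say with $|s_1^+|=2$ and $|s_2^+|=3$. Then $s_1^-=y^-$. The vertex of $s_1^+\cap C$ has neighbourhood $y^-$, and therefore so do all vertices of $U$. The vertices of $s_2^-$ are slack, so $(\ast)$ holds with $W=s_2^-$.

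Let $\cT$ be the family of tokens that meet $U\cup W$, and let $t\in\cT$. Each vertex of $U$ has at most one neighbour outside $W$, and $|t^-|\geq 2$. So $t$ meets $W$, and hence $t^+\subseteq U$. As $|t^+|\geq 2$, it follows from $(\ast)$ that $t^-\subseteq y^-$. Thus $y\in\cT\subseteq\cN(y)$, and the tokens of $\cT$ meet other tokens only in $y^-\setminus W$. This set has at most one vertex. Let $\tau$ be a feasible selection for $\cT$ that minimises the load on it. Any feasible selection for $\cN(y)$ stays feasible if we replace its restriction to $\cT$ by $\tau$, and no outer load rises. So Rule~2 applies to the side that $\tau$ picks for $y$, a contradiction.
\end{cproof}

\noindent
\textbf{Definition (Blocks).} Two tokens \emph{overlap} if they have a common vertex in each of $V^+$ and $V^-$. A \emph{block} is a connected component of the overlap relation. A \emph{port} is a vertex that lies in tokens of different blocks.

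\medskip
We record three facts.
\begin{description}
\item[(F1)] If $y$ and $w$ overlap, then $y\cup w$ has at most $d-1$ vertices in each class. Hence $|y\cap w|\geq 4$ and $|w\setminus y|\leq d-3\leq 4$.
\item[(F2)] If two tokens share a vertex $x$ but do not overlap, then their sides that do not contain $x$ are disjoint subsets of $\Gamma(x)$. By Claim~\ref{c-thin}, these sides have three vertices each and partition $\Gamma(x)$. Moreover, $d=7$ and $x$ is tight. In particular, every port $x$ is tight, and in every token containing $x$ the side opposite to $x$ has three vertices.
\item[(F3)] If $y$ and $w$ have a tight common vertex in each class, then every feasible selection picks sides in different classes for them. So one of them loads each common vertex. By (P), no third token contains a tight common vertex of $y$ and $w$.
\end{description}

\begin{claim}\label{c-blocks}
Every block $\cB$ satisfies one of the following.
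\begin{enumerate}
\item[(i)] Every feasible selection for $\cB$ picks sides in different classes for any two overlapping tokens. In particular, $\cB$ has at most two feasible selections.
\item[(ii)] Any two tokens of $\cB$ overlap.
\item[(iii)] Some set $U$ of six vertices, none of them a port, contains a side of every token of $\cB$.
\end{enumerate}
\end{claim}
\begin{cproof}
First suppose that $|y\cap w|=4$ for some overlapping $y,w\in\cB$. Equality in (F1) means that $|y|=|w|=d+1\leq 8$ and that all common vertices have degree $d-1$. These vertices are tight, so by (F3) they lie in no third token. Any other token that overlaps $y$ or $w$ thus meets it in at most four vertices, and so in exactly four. Repeating the argument shows that all overlapping pairs in $\cB$ are of this kind. Then (i) follows from (F3).

Now assume that overlapping tokens of $\cB$ share at least five vertices, and that (ii) fails. Then there are $y,w,u\in\cB$ such that $w$ overlaps both $y$ and $u$, but $y$ and $u$ do not overlap. As $|w\cap y|\geq 5$ and $|w\setminus u|\leq 4$, the three tokens have a common vertex $b$, say in $V^-$. By (F2), $d=7$, the vertex $b$ is tight, and $y^+$ and $u^+$ are triples that partition $U=\Gamma(b)$. So $w^+\subseteq U$ and $|y^-|,|u^-|\geq 5$. By (F2) again, $U$ contains no port.

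Let $a\in y^+\cap w^+$. As $b$ lies in the third token $u$, (F3) shows that $a$ is slack. So $\Gamma(a)=y^-$, and hence $w^-\subseteq y^-$. Similarly $w^-\subseteq u^-$. Thus every vertex of $w^-$ has neighbourhood $U$.

Suppose that $|w^-|=3$. Then $|w^+|\geq 5$, so $w^+$ contains $y^+$ or $u^+$, say $y^+$. As $b$ is tight, a feasible selection that picks $y^-$ for $y$ picks $w^+$ for $w$. Flipping both tokens raises no load. So Rule~2 applies to $y^+$, a contradiction. Hence $|w^-|\geq 4$.

Let $t$ be any token containing a vertex $a\in U$. The sets $t^-$ and $w^-$ both lie in $\Gamma(a)$, which has at most six vertices. As $|t^-|\geq 3$, they meet, and so $t^+\subseteq U$. Since $\cB$ is connected under overlaps, (iii) follows.
\end{cproof}

Blocks that satisfy (ii) or (iii) have a bounded number of tokens. So we can list all feasible selections for each block in polynomial time. Call a set $S$ of ports of a block $\cB$ \emph{avoidable} if some feasible selection for $\cB$ loads no vertex of $S$.

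\begin{claim}\label{c-helly}
Every minimal unavoidable set of ports of a block $\cB$ has at most two elements.
\end{claim}
\begin{cproof}
This is clear if $\cB$ has at most two feasible selections. So assume that (ii) or (iii) holds, and let $S$ be a minimal unavoidable set with $|S|\geq 3$. As there are ports, $d=7$. For each $x\in S$, some feasible selection $\varphi_x$ loads $x$ and no other vertex of $S$. Let $t_x$ be a token that loads $x$ under $\varphi_x$. Let $B_x$ be its side containing $x$, and let $A_x$ be its other side. Then $B_x\cap S=\{x\}$. By (F2), $|A_x|=3$ and so $|B_x|\geq 5$.

Let $x,x'\in S$ be distinct and in the same class, so that $t_x\neq t_{x'}$. Take a third vertex $x''\in S$. The selection $\varphi_{x''}$ picks both $A_x$ and $A_{x'}$, so a common vertex of these sets would be slack. But it would be complete to $B_x\cup\{x'\}$, which has at least six vertices. Hence $A_x\cap A_{x'}=\emptyset$.

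Two vertices of $S$ lie in the same class, so (ii) fails. Under (iii), all ports of $\cB$ lie in the class opposite to $U$. Then $U$ contains three disjoint triples $A_x$, although $|U|=6$.
\end{cproof}

Since ports are tight, feasible selections for the blocks combine to a feasible selection if and only if no port is loaded by two blocks. If some block has no feasible selection, we stop. Otherwise, for each block $\cB$ and each of its ports $x$, we introduce a variable $\ell(\cB,x)$, meaning that $\cB$ may load $x$. We add the clauses
\begin{itemize}
\item $\neg\ell(\cB,x)\vee\neg\ell(\cB',x)$ for all distinct blocks $\cB,\cB'$ that share the port $x$;
\item $\bigvee_{x\in S}\ell(\cB,x)$ for every unavoidable set $S$ of one or two ports of $\cB$.
\end{itemize}
A feasible selection satisfies this formula if we make $\ell(\cB,x)$ true exactly when $\cB$ loads $x$. Conversely, take a satisfying assignment. By Claim~\ref{c-helly}, the ports $x$ of $\cB$ with $\ell(\cB,x)$ false form an avoidable set. Selections that avoid these sets combine to a feasible selection. We may therefore finish by Theorem~\ref{t-2sat}.

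There are polynomially many branches, and each is processed in polynomial time. This proves the theorem.
\end{proof}

\section{The Proof of Theorem~\ref{t-hard}}\label{s-hard}

For $d\geq 8$, a token system can express clauses with three literals. We build such a system and then turn it into a graph.

\medskip\noindent
\textbf{Theorem~\ref{t-hard} (restated).} \emph{For every $d\geq 8$, \dcut{} is \NP-complete for $P_7$-free graphs.}

\begin{proof}
Membership in \NP{} is clear. We reduce from $3$-\textsc{Satisfiability}, with three literals in each clause, and first split the variables in the standard way~\cite{To84}. By repeating clauses, we may assume that each variable has at least two occurrences. We replace its $k$ occurrences by new variables $v_1,\dots,v_k$ and add the clauses $\neg v_i\vee v_{i+1}$, with indices modulo $k$. The resulting formula $\Phi$ is satisfiable if and only if the original one is. Each variable of $\Phi$ has one literal that occurs twice. Its other literal occurs once, in a clause of size two.

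We construct a token system. For each occurrence of a literal, we put one vertex in $V^-$, called an \emph{occurrence vertex}. We then add the following.

\medskip\noindent
\textbf{Clause gadgets.} For a clause $c$ of size $m\in\{2,3\}$, take a set $A_c\subseteq V^+$ of three new vertices. Let $B_c\subseteq V^-$ consist of the $m$ occurrence vertices of $c$ and $d-1-m$ new vertices. For each occurrence vertex $x\in B_c$, add the token $t_x=A_c\cup(B_c\setminus\{x\})$.

\medskip\noindent
\textbf{Variable gadgets.} Let $\ell$ and $\bar\ell$ be the literals of a variable, where $\ell$ has occurrence vertices $x,x'$ and $\bar\ell$ has occurrence vertex $x''$. Take new sets $A\subset A'\subseteq V^+$ of sizes $3$ and $4$, and a new set $D\subseteq V^-$ of size $d-4$. Add the tokens
\[
t_\ell=A\cup D\cup\{x,x'\}\qquad\text{and}\qquad t_{\bar\ell}=A'\cup D\cup\{x''\}.
\]

Every token has $d+1$ vertices. We obtain $\Gamma$ by making the two sides of each token complete to each other. An occurrence vertex now has degree $6$ or $7$, the latter only in a clause of size two. So in a clause of size $m$ its degree is at most $9-m\leq d+1-m$. This is where we need $d\geq 8$. We attach new pendant vertices to it until its degree is exactly $d+1-m$. We also add isolated vertices until both classes have at least $2d+1$ vertices. Finally, we set $\cp(x)=d-\deg_\Gamma(x)$ for all $x$.

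The vertices of the sets $A_c$ and $A$ have capacity~$1$. An occurrence vertex of a clause of size $m$ has capacity $m-1$. Every other vertex has capacity at least~$3$ and lies in at most three tokens, so it cannot be overloaded.

\begin{claim}\label{c-sat}
The system has a feasible selection if and only if $\Phi$ is satisfiable.
\end{claim}
\begin{cproof}
Say that a token $t$ is \emph{on} if $t^+$ is picked. In a feasible selection, at most one token of each gadget is on. So there is a truth assignment that makes $\ell$ true whenever $t_\ell$ is on. Consider a clause $c$ of size $m$. It has an occurrence vertex $x$ such that no token of its gadget other than $t_x$ is on. The other $m-1$ tokens all load $x$, which exhausts its capacity. So the token of the literal occurring at $x$ is on, and $c$ is satisfied.

Conversely, take a satisfying assignment. Let $t_\ell$ be on exactly when $\ell$ is true. In each clause, choose the occurrence vertex $x$ of a true literal, and let only $t_x$ be on. Each vertex of capacity~$1$ in $V^+$ has load~$1$. In a clause of size $m$, the chosen vertex $x$ has load $m-1$. Every other occurrence vertex is loaded by $m-2$ clause tokens and by at most one literal token. So the selection is feasible.
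\end{cproof}

Obtain $G$ from $\Gamma$ by turning $V^+$ and $V^-$ into cliques and adding, for each token $t$, a vertex $z_t$ with neighbourhood $t$. Then $G$ is connected. The neighbourhood of $z_t$ is a clique, so $z_t$ is never an inner vertex of an induced path. An induced path also has at most two vertices in each of $V^+$ and $V^-$. Hence $G$ is $P_7$-free.

In a $d$-cut, every clique on at least $2d+1$ vertices is monochromatic. If $V^+$ and $V^-$ had the same colour, then every $z_t$ would have that colour too, as it has $d+1$ neighbours there. So we may assume that $V^+$ is red and $V^-$ is blue. Colour $z_t$ blue exactly when $t$ is on. Each side of $t$ has at most $d$ vertices, so $z_t$ never has too many neighbours of the other colour. For a vertex $x$ of $\Gamma$, the number of neighbours of the other colour is $\deg_\Gamma(x)$ plus the load of $x$. Hence $G$ has a $d$-cut if and only if the system has a feasible selection. The theorem follows from Claim~\ref{c-sat}.
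\end{proof}

\section{The Proof of Corollary~\ref{cor}}\label{s-cor}

The remaining hard cases are covered by earlier work.

\begin{theorem}[\cite{AELPS25,FLPR25,LMPS24}]\label{t-known}
Let $d\geq 2$ and $g\geq 3$. Then \dcut{} is \NP-complete for graphs of girth at least $g$, for claw-free graphs, and for $3P_2$-free graphs.
\end{theorem}

\noindent
\textbf{Corollary~\ref{cor} (restated).} \emph{Let $d\geq 2$ and let $H$ be a graph. Then \dcut{} is polynomial-time solvable for $H$-free graphs if, for some $s\geq 0$, $H$ is an induced subgraph of $sP_1+2P_4$ or of $sP_1+P_6$, or if $d\leq 7$ and $H$ is an induced subgraph of $sP_1+P_7$. In all other cases it is \NP-complete.}

\begin{proof}
For the algorithms, let $H_0\in\{2P_4,P_6\}$, or let $H_0=P_7$ and $d\leq 7$. Let $G$ be $(sP_1+H_0)$-free. If $G$ is $H_0$-free, we apply Theorem~\ref{t-poly}. Otherwise we argue as in~\cite{LMPS24}. Take an induced copy of $H_0$ together with a maximal independent set of the vertices that it does not dominate. This is a dominating set of fewer than $|V(H_0)|+s$ vertices, and branching on it solves the problem.

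If $H$ contains a cycle, an induced claw or an induced $3P_2$, we apply Theorem~\ref{t-known}. Otherwise $H$ is a disjoint union of paths with no induced $3P_2$. Each path on at least five vertices contains an induced $2P_2$, and $P_8$ contains an induced $3P_2$. So deleting the isolated vertices of $H$ leaves an induced subgraph of $2P_4$, or one of $P_5$, $P_6$ and $P_7$. The only case not covered by the algorithms is $H=sP_1+P_7$ with $d\geq 8$. Every $P_7$-free graph is then $H$-free, so Theorem~\ref{t-hard} applies.
\end{proof}

\section{Conclusions}

We have classified the complexity of \dcut{} on $H$-free graphs for all $H$ and all $d\geq 2$. The classification changes exactly once as $d$ grows, between $d=7$ and $d=8$, and only for the graphs $H=sP_1+P_7$.

We close with two questions. First, the degree of our polynomial depends on $d$, and in Phase~2 it involves Ramsey numbers. Can \dcut{} be solved in time $f(d)\,n^{O(1)}$ for $P_6$-free graphs or for $2P_4$-free graphs? Second, our procedure for Type~3 finds some $d$-cut, but does not control the number of edges between its classes. For which $d$ with $2\leq d\leq 7$ can a $d$-cut with the fewest such edges be found in polynomial time in a $P_7$-free graph?

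\begin{thebibliography}{99}

\bibitem{AELPS25} J.~Ahn, T.~Eagling-Vose, F.~Lucke, D.~Paulusma and S.~Smith. Finding $d$-cuts in claw-free graphs. \emph{Proc.\ ISAAC 2025}, LIPIcs, 2025.

\bibitem{APT79} B.~Aspvall, M.~F.~Plass and R.~E.~Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. \emph{Information Processing Letters} 8:121--123, 1979.

\bibitem{Bo09} P.~Bonsma. The complexity of the Matching-Cut problem for planar graphs and other graph classes. \emph{Journal of Graph Theory} 62:109--126, 2009.

\bibitem{Ch84} V.~Chv\'atal. Recognizing decomposable graphs. \emph{Journal of Graph Theory} 8:51--53, 1984.

\bibitem{FLPR25} C.~Feghali, F.~Lucke, D.~Paulusma and B.~Ries. Matching cuts in graphs of high girth and $H$-free graphs. \emph{Algorithmica} 87:1199--1221, 2025.

\bibitem{Fu18} M.~Furuya. Forbidden subgraphs for constant domination number. \emph{Discrete Mathematics and Theoretical Computer Science} 20(1), 2018.

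\bibitem{GS21} G.~C.~M.~Gomes and I.~Sau. Finding cuts of bounded degree: complexity, FPT and exact algorithms, and kernelization. \emph{Algorithmica} 83:1677--1706, 2021.

\bibitem{Gr70} R.~L.~Graham. On primitive graphs and optimal vertex assignments. \emph{Annals of the New York Academy of Sciences} 175:170--186, 1970.

\bibitem{KMMNPS20} T.~Klimo\v{s}ov\'a, J.~Mal\'ik, T.~Masa\v{r}\'ik, J.~Novotn\'a, D.~Paulusma and V.~Sl\'ivov\'a. Colouring $(P_r+P_s)$-free graphs. \emph{Algorithmica} 82:1833--1858, 2020.

\bibitem{LMPS24} F.~Lucke, A.~Momeni, D.~Paulusma and S.~Smith. Finding $d$-cuts in graphs of bounded diameter, graphs of bounded radius and $H$-free graphs. \emph{Proc.\ WG 2024}, Lecture Notes in Computer Science.

\bibitem{LPR23} F.~Lucke, D.~Paulusma and B.~Ries. Finding matching cuts in $H$-free graphs. \emph{Algorithmica} 85:3290--3322, 2023.

\bibitem{Se74} D.~Seinsche. On a property of the class of $n$-colorable graphs. \emph{Journal of Combinatorial Theory, Series B} 16:191--193, 1974.

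\bibitem{To84} C.~A.~Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Applied Mathematics} 8:85--89, 1984.

\end{thebibliography}

\end{document}
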